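\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ddb}{\mathrm{i}\partial\overline\partial}
\newcommand{\eps}{\varepsilon}

\title{Sharp geometric stability for complex Monge--Amp\`ere equations\\ without lower Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much regularity of the volume form makes the distance function of a K\"ahler metric stable when no lower Ricci bound is assumed. In complex dimension $n\ge2$, stability at a smooth metric holds for densities bounded in $W^{k,p}$, $p>1$, if and only if $kp>2n-1$. For densities with a given modulus of continuity it holds if and only if the modulus is Dini. When $kp>2n-1$ and the densities are uniformly close to $1$, the distance depends H\"older continuously on the density, so the corresponding non-smooth currents define canonical metric spaces. When the conditions fail, every Riemannian or reversible Finsler metric below the given one occurs as a limit, and the diameter can tend to zero although the volume forms converge uniformly. The proofs combine comparison with an auxiliary Monge--Amp\`ere equation, a pointwise iteration, and a lemma for shortening real segments within a K\"ahler class.
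\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. By Yau's theorem \cite{Yau}, a K\"ahler form $\omega'=\omega+\ddb\varphi$ is determined by the function $f$ in
\begin{equation}\label{MA}
(\omega+\ddb\varphi)^n=(1+f)\,\omega^n,\qquad \sup_X\varphi=0 .
\end{equation}
Throughout, K\"ahler forms are smooth, $d_{\omega'}$ is the distance function of $\omega'$, and $(\varphi_j,f_j)$ is the pair attached to $\omega_j\in[\omega]$ by \eqref{MA}. All norms refer to $\omega$.

Ko\l odziej \cite{K98,K03} proved that the potential is bounded and stable. Namely, there is $\gamma_0=\gamma_0(n)>0$ such that, if $\|f_1\|_{L^q},\|f_2\|_{L^q}\le K$ with $q>1$, then
\begin{equation}\label{Kol}
\|\varphi_1-\varphi_2\|_{L^\infty}\le C(X,\omega,q,K)\,\|f_1-f_2\|_{L^1}^{\gamma_0}.
\end{equation}
Li \cite{Li} obtained a H\"older upper bound for the distance under the same hypothesis. Guo, Phong, Song and Sturm \cite{GPSS} bounded the diameter in much more general families. None of these results assumes a curvature bound. Recently Guo, Song and Sturm \cite{GSS} proved a counterpart of \eqref{Kol} for distances, which does assume one.

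\begin{thm}[Guo--Song--Sturm]\label{GSS}
Fix $q>1$ and $K,\eps>0$. There is $\delta>0$ such that if $\omega_1,\omega_2\in[\omega]$ satisfy $\|f_1\|_{L^q},\|f_2\|_{L^q}\le K$, $\Ric(\omega_1)\ge-K\omega_1$ and $\|f_1-f_2\|_{L^1}<\delta$, then $d_{\omega_2}<d_{\omega_1}+\eps$ on $X\times X$.
\end{thm}

When both metrics have a lower Ricci bound, the estimate is two-sided. This is called geometric stability in \cite{GSS}, where it is used to attach a canonical distance to currents with $L^q$ density and Ricci current bounded below. It leaves open the problem of two-sided stability without the Ricci bound. Is uniform closeness of the volume forms enough, as it is when $n=1$? If not, what regularity of the volume form is needed? We answer these questions for Sobolev spaces of integer order and for moduli of continuity.

A \emph{modulus} is a continuous, concave, increasing function $\varpi$ on $[0,\infty)$ with $\varpi(0)=0$. It is \emph{Dini} if $\int_0^1\varpi(r)\,dr/r<\infty$. We put
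\[
\|f\|_{C^\varpi}=\sup_X|f|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\varpi(d_\omega(x,y))}.
\]
In the notation $W^{k,p}$, we always assume that $k\ge1$ is an integer and $1<p<\infty$.

\begin{thm}\label{main}
Let $n\ge2$, and let $\mathcal B$ be $W^{k,p}(X)$ or $C^\varpi(X)$. Consider the property
\begin{itemize}
\item[\rm(S)] if $\omega_j\in[\omega]$, the $f_j$ are bounded in $\mathcal B$, and $\|f_j\|_{L^1}\to0$, then $d_{\omega_j}\to d_\omega$ uniformly.
\end{itemize}
For $\mathcal B=W^{k,p}$, property {\rm(S)} holds if and only if $kp>2n-1$. For $\mathcal B=C^\varpi$, it holds if and only if $\varpi$ is Dini.
\end{thm}

The threshold lies below the critical value $kp=2n$ of the Sobolev embedding. For $2n-1<kp\le2n$ the distances converge even though the volume forms, and hence the metrics, may be unbounded. The case $k=2$ has the following form.

\begin{cor}\label{ricci}
Let $n\ge2$ and $p>1$. Suppose that $\|f_j\|_{L^1}\to0$, that $\log(1+f_j)$ is uniformly bounded, and that $\Ric(\omega_j)$ is bounded in $L^p$. If $p>n-\frac12$, then $d_{\omega_j}\to d_\omega$ uniformly. If $p\le n-\frac12$, this implication is false on every $(X,\omega)$.
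\end{cor}

For comparison, the Riemannian theory of integral Ricci bounds \cite{PW} requires $p>n$ in real dimension $2n$. Our next result allows both metrics to vary and gives a rate.

\begin{thm}\label{uniform}
Let $kp>2n-1$. There are $\eps_0,\gamma>0$, depending only on $X,\omega,k,p$, with the following property. If $\omega_1,\omega_2\in[\omega]$ satisfy $\|f_j\|_{L^\infty}\le\eps_0$ and $\|f_j\|_{W^{k,p}}\le K$ for $j=1,2$, then
\begin{gather}
\sup_{X\times X}|d_{\omega_1}-d_{\omega_2}|\le C\|f_1-f_2\|_{L^1}^\gamma,\label{rate}\\
C^{-1}d_\omega^{3/2}\le d_{\omega_j}\le Cd_\omega^{2/3},\label{biholder}
\end{gather}
where $C$ depends only on $X,\omega,k,p,K$.
\end{thm}

\begin{rmk}
Let $f\in W^{k,p}$ have mean zero and satisfy $\|f\|_{L^\infty}\le\eps_0$. Approximate it in $L^1$ by smooth functions $f_j$ of mean zero which are bounded in $W^{k,p}$ and satisfy $|f_j|\le\eps_0$, for instance by the heat flow. By \eqref{rate}, the distances $d_{\omega_j}$ converge to a limit which is independent of the approximation. By \eqref{biholder}, the limit is a distance inducing the topology of $X$. Thus the current solving \eqref{MA} defines a canonical metric space. The bound $K$ is arbitrary, but we do not know whether the smallness of $\|f\|_{L^\infty}$ can be dropped in Theorem \ref{uniform}.
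\end{rmk}

The necessity in Theorem \ref{main} comes from a stronger statement. A \emph{Finsler seminorm} is a continuous function $N$ on $TX$ which is a seminorm on every real tangent space. Let $d_N(x,y)$ be the infimum of $\int N(c')$ over Lipschitz paths $c$ from $x$ to $y$.

\begin{thm}\label{flex}
Let $n\ge2$, let $\varpi$ be a modulus which is not Dini, and let $N\le|\cdot|_\omega$ be a Finsler seminorm. There are K\"ahler forms $\omega_j\in[\omega]$ such that $d_{\omega_j}\to d_N$ uniformly, while $f_j\to0$ in $C^\varpi$ and in every $W^{k,p}$ with $kp\le2n-1$.
\end{thm}

Taking $N=0$ gives $\omega_j^n/\omega^n\to1$ uniformly and $\diam(X,\omega_j)\to0$. Moreover, Theorems \ref{GSS} and \ref{flex} show that a Riemannian distance $d_h$ is the limit of a sequence $d_{\omega_j}$ with $\|f_j\|_{L^\infty}\to0$ if and only if $|\cdot|_h\le|\cdot|_\omega$.

For the positive results, we compare the potential at every scale with a solution of constant determinant, and bound the error by an auxiliary Monge--Amp\`ere equation. This is Caffarelli's perturbation method \cite{Caf}, with Savin's theorem \cite{Savin} as the interior estimate. Cheng and Xu \cite{CX} used this combination to prove $W^{2,p}$ estimates for small perturbations of the complex equation. The sufficiency of the Dini condition is a routine consequence of the method (compare \cite{Wang}), and we include it for completeness. For Sobolev densities the iteration gives no uniform control at some points. We show that these points are covered by balls of small total diameter, so they cannot provide shortcuts.

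Shortcuts through thin tubes are familiar in Riemannian geometry; see \cite{AS,LNN}. To prove Theorem \ref{flex} we produce them by K\"ahler potentials, compensating the loss of volume in a second complex direction.

The paper is organized as follows. Section \ref{s2} contains the approximation lemma and its iteration. Section \ref{s3} treats the exceptional sets. The sufficiency in Theorem \ref{main} is proved in Section \ref{s4}, and Theorem \ref{uniform} in Section \ref{s5}. Section \ref{s6} proves Theorem \ref{flex} and the remaining assertions. An estimate for Sobolev functions is deferred to Appendix \ref{app}.

For $\omega=\mathrm i\sum g_{j\bar l}\,dz_j\wedge d\bar z_l$ we normalize lengths by $|\xi|^2_\omega=\sum g_{j\bar l}\xi_j\bar\xi_l$. The letter $C$ denotes constants which may change from line to line.

\section{An approximation lemma and its iteration}\label{s2}

In this section, we approximate a potential by quadratic polynomials on shrinking ellipsoids. For a positive Hermitian matrix $H$ and a set $S\subset\mathbb C^n$, put
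\[
S(H,r)=\Big\{z:\sum H_{j\bar l}z_j\bar z_l\le r^2\Big\},\qquad B_r=S(I,r),\qquad
[h]_S=\Big(\frac1{|S|}\int_S|h|^{2n}\Big)^{\frac1{2n}}.
\]

\begin{lem}\label{step}
There are $\tau\in(0,\frac18)$, $\delta_0\in(0,1)$ and $C_0$, depending only on $n$, with the following property. Let $u$ be smooth and strictly plurisubharmonic near $S=S(H,r)$, and let $G=\det(u_{j\bar l})$. Let $P$ be a real quadratic polynomial with complex Hessian $H$. Put
\[
a=[G/\det H-1]_S,\qquad b=r^{-2}\sup_S|u-P|.
\]
If $a+b\le\delta_0$, there is a real quadratic polynomial $P'$ with complex Hessian $H'$ such that $\det H'=\det H$, $S(H',\tau r)\subset S$, and
\begin{gather}
e^{-C_0(a+b)}H\le H'\le e^{C_0(a+b)}H,\label{H}\\
(\tau r)^{-2}\sup_{S(H',\tau r)}|u-P'|\le\tfrac12b+C_0a.\label{b}
\end{gather}
\end{lem}

\begin{proof}
After a complex linear change of variables, a rescaling, and the subtraction of a pluriharmonic polynomial, we may assume that $S=B_1$ and $P=|z|^2$. Fix $t>0$. By \cite{CKNS} there are smooth plurisubharmonic functions $v,w$ on $B_1$ with
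\[
\det(v_{j\bar l})=1,\quad v|_{\partial B_1}=u;\qquad
\det(w_{j\bar l})=\big((G-1)^2+t^2\big)^{n/2},\quad w|_{\partial B_1}=0.
\]
The $L^2$ estimate for the Dirichlet problem (see \cite{CP,K98}) gives
\[
\|w\|_{L^\infty}\le C\|\det(w_{j\bar l})\|_{L^2}^{1/n}\le C(a+t).
\]
Since $|G^{1/n}-1|\le|G-1|$, Minkowski's determinant inequality shows that $u+w$ has determinant at least $1$, and that $v+w$ has determinant at least $G$. By the comparison principle, $u+w\le v$ and $v+w\le u$. Letting $t\to0$, we get
\begin{equation}\label{uv}
|u-v|\le Ca,\qquad \big|v-|z|^2\big|\le C(a+b).
\end{equation}

The function $h=v-|z|^2$ solves $\mathcal F(D^2h)=0$, where $\mathcal F+1$ is the product of the positive parts of the eigenvalues of $I+(h_{j\bar l})$. This operator is degenerate elliptic and vanishes at $0$. Near $0$ it is smooth and uniformly elliptic. For such operators, Savin's theorem \cite[Theorem 1.1]{Savin} states that a solution on $B_1$ with sufficiently small supremum norm has any prescribed small $C^{2,1/2}(B_{1/2})$ norm. So for small $\delta_0$, the function $h$ solves on $B_{1/2}$ a linear uniformly elliptic equation with H\"older coefficients, namely the averages of the cofactors of $I+s(h_{j\bar l})$ over $s\in[0,1]$. Schauder estimates for this equation and for the differentiated equation give
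\[
\|h\|_{C^3(B_{1/4})}\le C\|h\|_{L^\infty(B_1)}\le C(a+b).
\]

Let $P'$ be the second order Taylor polynomial of $v$ at $0$. Then $\det H'=1$. For small $\delta_0$, \eqref{H} holds and $S(H',\tau)\subset B_{2\tau}$. On this set \eqref{uv} gives $|u-P'|\le Ca+C(a+b)\tau^3$. Choosing $\tau$ small and then $C_0$ large proves \eqref{b}.
\end{proof}

We now fix coordinates on $X$. There is $R>0$ such that each $x\in X$ is the centre of a holomorphic chart containing $B_R$, in which $\omega=\ddb\phi$, $\phi=|z|^2+O(|z|^3)$ and $\frac12I\le(g_{j\bar l})\le2I$. All bounds on the derivatives of $\phi$ are independent of $x$.

Let $\omega'$ satisfy \eqref{MA}, and let $x$ be a point with $|f(x)|\le\frac12$. In the chart at $x$, put $u=\phi+\varphi$ and $G=(1+f)\det(g_{j\bar l})$. Given $r_0\le R/4$, set $r_i=\tau^ir_0$ and $P_0=G(0)^{1/n}|z|^2$. Once $P_i$ is defined, let $H_i$ be its complex Hessian and set
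\[
S_i=S(H_i,r_i),\qquad a_i=[G/G(0)-1]_{S_i},\qquad b_i=r_i^{-2}\sup_{S_i}|u-P_i|.
\]
If $a_i+b_i\le\delta_0$, Lemma \ref{step} defines $P_{i+1}$. Thus $\det H_i=G(0)$ and $S_{i+1}\subset S_i\subset B_{2r_0}$. We also have
\begin{gather}
b_0\le C(r_0+|f(x)|)+r_0^{-2}\|\varphi\|_{L^\infty},\qquad b_{i+1}\le\tfrac12b_i+C_0a_i,\label{rec}\\
[G/G(0)-1]_{B_r}\le C\big([f-f(x)]_{B_r}+r\big)\qquad(r\le R).\label{G}
\end{gather}

\begin{lem}\label{limit}
If the iteration never stops and $\sum(a_i+b_i)<\infty$, then $H_i$ converges to $(u_{j\bar l}(0))$, the matrix of $\omega'$ at $x$.
\end{lem}

\begin{proof}
By \eqref{H} the $H_i$ are bounded, so $S_i\supset B_{cr_i}$ for some $c>0$. Let $T$ be the second order Taylor polynomial of $u$ at $0$. On $B_{cr_i}$, both $u-P_i$ and $u-T$ are $o(r_i^2)$. Hence $D^2(P_i-T)\to0$.
\end{proof}

\section{Exceptional sets and a comparison lemma for distances}\label{s3}

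In this section, we show that the density is pointwise H\"older in the mean outside a small set, and that small sets have little effect on distances. Assume $kp>2n-1$ and fix
\begin{equation}\label{theta}
\max\{\tfrac23,\,2n-kp\}<\theta<1,\qquad s=k-\frac{2n-\theta}p>0,\qquad\alpha=\tfrac12\min\{s,1\}.
\end{equation}
The hypothesis $kp>2n-1$ is exactly what allows $\theta<1$.

\begin{lem}\label{exc}
Let $f$ be smooth with $\|f\|_{W^{k,p}}\le K$, and let $\Lambda\ge1$. There is a set $E_\Lambda(f)$, which is a countable union of $\omega$-balls with radii $\rho_l$, such that
\begin{equation}\label{cover}
\sum_l\rho_l^\theta\le CK^p\Lambda^{-p},
\end{equation}
and such that, in the chart at each $x\notin E_\Lambda(f)$,
\begin{equation}\label{good}
[f-f(x)]_{B_r}\le C\Lambda r^\alpha\qquad(0<r\le R).
\end{equation}
Here $C$ depends only on $X,\omega,k,p,\theta$.
\end{lem}

\begin{proof}
Consider all $\omega$-balls $B(x,r)$ on which the integral of $\sum_{l\le k}|\nabla^lf|^p$ exceeds $\Lambda^pr^\theta$. Their radii are bounded. By Vitali's lemma, a disjoint subfamily covers their union after enlargement by the factor $5$. Let $E_\Lambda(f)$ be the union of the enlarged balls. Then \eqref{cover} holds. If $x\notin E_\Lambda(f)$, the reverse integral inequality holds for every ball centred at $x$. Lemma \ref{morrey} in the appendix then gives \eqref{good}.
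\end{proof}

\begin{lem}\label{dist}
Let $\omega_1,\omega_2$ be K\"ahler forms, and let $E$ be a countable union of open sets $U_l$. If $\omega_1\le A^2\omega_2$ on $X\setminus E$, then
\[
d_{\omega_1}\le A\,d_{\omega_2}+\sum_l\diam_{d_{\omega_1}}U_l .
\]
\end{lem}

\begin{proof}
Let $c$ be a smooth path from $x$ to $y$, and put $h=d_{\omega_1}(x,\cdot)$. The range of $h\circ c$ contains $[0,d_{\omega_1}(x,y)]$. The set $h(E)$ has measure at most $\sum\diam_{d_{\omega_1}}U_l$. The image of $\{t:c(t)\notin E\}$ under the Lipschitz function $h\circ c$ has measure at most
\[
\int_{\{c\notin E\}}|c'|_{\omega_1}\le A\int|c'|_{\omega_2}.
\]
Add these two bounds and take the infimum over $c$.
\end{proof}

\section{Geometric stability at a smooth metric}\label{s4}

In this section, we prove the sufficiency in Theorem \ref{main}. We begin with a pointwise statement.

\begin{prop}\label{point}
Let $\vartheta$ be a Dini modulus and let $\eps>0$. There is $\delta=\delta(X,\omega,\vartheta,\eps)>0$ with the following property. Suppose that $\omega'$ satisfies \eqref{MA}, that $\|\varphi\|_{L^\infty}+\|f\|_{L^1}\le\delta$, and that $[f-f(x)]_{B_r}\le\vartheta(r)$ for $r\le R$ in the chart at $x$. Then $e^{-\eps}\omega\le\omega'\le e^\eps\omega$ at $x$.
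\end{prop}

\begin{proof}
We may assume $\vartheta(r)\ge r$. By the Dini condition, $\eta=\sum_i\vartheta(r_i)$ tends to $0$ with $r_0$. We have $|f(x)|\le\vartheta(r_0)+Cr_0^{-2n}\delta$. Thus, once $r_0$ is fixed, we can choose $\delta$ so that $|f(x)|+b_0\le C\eta$, with $C$ independent of $r_0$.

Suppose that $P_0,\dots,P_i$ are defined and $H_l\ge\frac14I$ for $l\le i$. Then $S_l\subset B_{2r_l}$, and these two sets have comparable volumes. So \eqref{G} gives $a_l\le C\vartheta(r_l)$. Summing \eqref{rec}, we obtain
\[
\sum_{l\le i}(a_l+b_l)\le2b_0+(1+2C_0)\sum_{l\le i}a_l\le C\eta.
\]
If $\eta$ is small, then $P_{i+1}$ is defined, and \eqref{H} gives
\[
\tfrac14I\le e^{-C\eta}I\le H_{i+1}\le e^{C\eta}I .
\]
The induction therefore continues for all $i$. Lemma \ref{limit} finishes the proof, provided $r_0$ was chosen so that $C\eta\le\eps$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{main}]
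In both cases the $f_j$ are bounded in $L^{2n}$. For $W^{k,p}$ this is the Sobolev embedding, since $k-2n/p>-1$. Hence $\|\varphi_j\|_{L^\infty}\to0$ by \eqref{Kol}.

If $\mathcal B=C^\varpi$ with $\varpi$ Dini, Proposition \ref{point} applies at every point. Thus $\omega_j\to\omega$ uniformly, and (S) follows.

Now let $\mathcal B=W^{k,p}$, and fix $\Lambda\ge1$ and $\eps>0$. By \eqref{good} and Proposition \ref{point}, for large $j$ we have $\omega\le e^\eps\omega_j$ outside $E_\Lambda(f_j)$. By \eqref{cover},
\begin{equation}\label{radii}
\sum\rho_l\le\Big(\sum\rho_l^\theta\Big)^{1/\theta}\le C\Lambda^{-1}.
\end{equation}
Lemma \ref{dist} gives $d_\omega\le e^{\eps/2}d_{\omega_j}+C\Lambda^{-1}$. In the other direction, Theorem \ref{GSS} with $\omega_1=\omega$ gives $d_{\omega_j}\le d_\omega+\eps$ for large $j$. Since $\eps$ and $\Lambda$ are arbitrary, (S) holds.
\end{proof}

\section{Uniform geometric stability}\label{s5}

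In this section, we prove Theorem \ref{uniform}. The matrices $H_i$ are now allowed to degenerate, but only at a slow geometric rate. With $\theta,\alpha$ as in \eqref{theta}, fix $\beta,\lambda>0$ such that
\[
\beta\le\frac\alpha2,\qquad\tau^\beta\ge\frac34,\qquad\lambda\le\beta,\qquad(1-\lambda)\alpha-\lambda\ge\frac\alpha2,\qquad(2n+1)\lambda\le2-2\theta.
\]
Choose $\delta_1\in(0,\delta_0]$ with $e^{C_0\delta_1}\le\tau^{-\lambda}$.

Suppose $\|f\|_{L^\infty}\le\eps_0\le\frac12$. As long as the iteration at a point runs, we have $a_i\le C(\eps_0+r_0)$. By \eqref{Kol} and \eqref{rec}, we also have $b_i\le C(\eps_0+r_0+r_0^{-2}\eps_0^{\gamma_0})$. We fix first $r_0\le1$ and then $\eps_0$ so that $a_i+b_i\le\delta_1$ and $\|\varphi\|_{L^\infty}\le\frac12$. These choices do not depend on $K$. The iteration now never stops, at any point of $X$, and \eqref{H} gives
\begin{equation}\label{slow}
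\tfrac12\tau^{\lambda i}I\le H_i\le2\tau^{-\lambda i}I,\qquad C^{-1}\tau^{2ni}\le|S_i|\le C\tau^{2ni}.
\end{equation}

\begin{lem}\label{upper}
If $\|f\|_{L^\infty}\le\eps_0$, then $d_{\omega'}\le Cd_\omega^\theta$.
\end{lem}

\begin{proof}
On $S_i$ we have $|u-P_i|\le r_i^2$. Integrating by parts against a cut-off function adapted to $S_i$, we get
\[
\int_{S(H_i,r_i/2)}\tr\big(H_i^{-1}(u_{j\bar l})\big)\le C|S_i|.
\]
By \eqref{slow}, the domain of integration contains $B_\rho$ with $\rho=\frac14\tau^{(1+\lambda)i}r_0$, and
\[
\frac1{|B_\rho|}\int_{B_\rho}\tr_\omega\omega'\le C\tau^{-(2n+1)\lambda i}\le C\rho^{2\theta-2}.
\]
Consecutive radii have a fixed ratio, so this bound holds for all small $\rho$ and all centres. As in \cite{Li}, we now use that $h=d_{\omega'}(y,\cdot)$ satisfies $|\nabla h|_\omega^2\le\tr_\omega\omega'$ almost everywhere. Morrey's Dirichlet growth theorem bounds the $C^\theta$ seminorm of $h$.
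\end{proof}

\begin{prop}\label{schauder}
Assume also that $\|f\|_{W^{k,p}}\le K$. Let $x\notin E_\Lambda(f)$, and let $H_\infty$ be the matrix of $\omega'$ at $x$. Whenever $\Lambda\tau^{\beta i}\le1$, we have
\[
b_i\le C\Lambda\tau^{\beta i},\qquad (C\Lambda)^{-1}I\le H_i,H_\infty\le C\Lambda I,\qquad|H_\infty-H_i|\le C\Lambda^2\tau^{\beta i}.
\]
\end{prop}

\begin{proof}
By \eqref{slow}, $S_i$ lies in the ball of radius $2\tau^{(1-\lambda)i}r_0$, and the ratio of their volumes is at most $C\tau^{-2n\lambda i}$. Hence \eqref{G} and \eqref{good} give, for every $i$,
\[
a_i\le C\tau^{-\lambda i}\Lambda\tau^{(1-\lambda)\alpha i}\le C\Lambda\tau^{\beta i}.
\]
Since $\tau^\beta\ge\frac34$, \eqref{rec} gives the same bound for $b_i$. By \eqref{H} and Lemma \ref{limit},
\begin{equation}\label{tail}
e^{-C\Lambda\tau^{\beta i}}H_i\le H_l\le e^{C\Lambda\tau^{\beta i}}H_i\qquad(i\le l\le\infty).
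\end{equation}
Let $i_0$ be the first index with $\Lambda\tau^{\beta i_0}\le1$. Since $\lambda\le\beta$, \eqref{slow} gives $(C\Lambda)^{-1}I\le H_{i_0}\le C\Lambda I$. The remaining assertions follow from \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
The upper bound in \eqref{biholder} follows from Lemma \ref{upper}, since $\theta>\frac23$. By Proposition \ref{schauder}, $\omega\le C\Lambda\omega_j$ outside $E_\Lambda(f_j)$. Lemma \ref{dist} and \eqref{radii} give
\[
d_\omega\le C\Lambda^{1/2}d_{\omega_j}+C\Lambda^{-1}\qquad(\Lambda\ge1).
\]
For $x\ne y$, take $\Lambda$ to be a large fixed multiple of $1/d_\omega(x,y)$. This proves the lower bound in \eqref{biholder}.

To prove \eqref{rate}, put $D=\|\varphi_1-\varphi_2\|_{L^\infty}$. We may assume $0<D\le1$. Set
\[
t=D^{\beta/(2+\beta)},\qquad\Lambda=t^{-1/4},
\]
and let $i$ be the first index with $\tau^{\beta i}\le t$. Then $\Lambda\tau^{\beta i}\le1$ and $\tau^{-2i}D\le Ct$.

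Let $x\notin E=E_\Lambda(f_1)\cup E_\Lambda(f_2)$, and run the iteration at $x$ for both metrics. By Proposition \ref{schauder}, both ellipsoids of index $i$ contain the ball of radius $C^{-1}\Lambda^{-1/2}\tau^i$. On this ball the two polynomials differ by at most $C\Lambda\tau^{(2+\beta)i}+D$. Their Hessians therefore differ by at most
\[
C\Lambda\big(\Lambda\tau^{\beta i}+\tau^{-2i}D\big)\le C\Lambda^2t.
\]
Applying Proposition \ref{schauder} again, we get $|\omega_1-\omega_2|\le C\Lambda^2t$ at $x$, and hence
\[
\omega_1\le(1+C\Lambda^3t)\,\omega_2=(1+Ct^{1/4})\,\omega_2\qquad\text{on }X\setminus E.
\]
By Lemma \ref{upper} and \eqref{cover}, the $d_{\omega_1}$-diameters of the balls forming $E$ have sum at most $C\Lambda^{-p}\le Ct^{1/4}$. Since $d_{\omega_2}\le C$, Lemma \ref{dist} yields $d_{\omega_1}\le d_{\omega_2}+Ct^{1/4}$. Exchanging the two metrics and using \eqref{Kol}, we obtain \eqref{rate} with $\gamma=\gamma_0\beta/(8+4\beta)$.
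\end{proof}

\section{A shortening lemma for K\"ahler metrics and examples}\label{s6}

In this section, we prove Theorem \ref{flex}. Let $n\ge2$, put $m=2n-1$, and fix a modulus $\varpi$ which is not Dini. It suffices to make the norm
\[
\|f\|_*=\|f\|_{C^\varpi}+\sum_{k=1}^{m-1}\|f\|_{W^{k,m/k}}
\]
small, since it controls every $W^{k,p}$ norm with $p>1$ and $kp\le m$. In a chart we write $z_1=x_1+\mathrm iy_1$ and $e_1=\partial/\partial x_1$, and $|\xi|$ denotes the Euclidean length.

\begin{lem}\label{short}
For each $\delta\in(0,\frac1{10})$ there is $\delta'\in(0,\delta)$ with the following property. Let $U$ be a holomorphic chart on which $|(g_{j\bar l})-I|\le\delta'$ in operator norm. Let $J\subset U$ be a compact segment of the $x_1$-axis, let $J'$ be a compact subsegment of its interior, and let $a\in[\delta,1]$. Given $\eta>0$, for every small $\rho>0$ there is $\psi\in C_c^\infty(\{\dist(z,J)<\rho\})$ such that $\omega'=\omega+\ddb\psi$ is K\"ahler and:
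\begin{enumerate}
\item[\rm(1)] $(1-\delta)a|\xi|\le|\xi|_{\omega'}\le2\delta^{-1}|\xi|$ on $U$;
\item[\rm(2)] $|e_1|_{\omega'}\le(1+\delta)a$ on $J'$;
\item[\rm(3)] $f=\omega'^n/\omega^n-1$ satisfies $\|f\|_*\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: a path of matrices with constant determinant.} Write $g=(g_{j\bar l})$. For $\sigma\in[0,1]$ put $A(\sigma)=a^{2\sigma}-1$. Define $B(z,\sigma)$ by requiring that
\[
M(z,\sigma)=g(z)+\diag\big(A(\sigma),B(z,\sigma),0,\dots,0\big)
\]
have the same determinant as $g(z)$. This is a linear equation for $B$. When $g=I$, the coefficient of $B$ is $a^{2\sigma}\ge\delta^2$, and $M$ equals
\[
M_0(\sigma)=\diag(a^{2\sigma},a^{-2\sigma},1,\dots,1).
\]
So for small $\delta'=\delta'(n,\delta)$ the function $B$ is smooth, $B(z,0)=0$, and $|M-M_0|\le\delta^3/2$.

\emph{Step 2: a slow cut-off function.} Fix $t\in(0,1)$. Since $\varpi$ is concave and not Dini, $\varpi(r)/r\to\infty$ as $r\to0$, and $\sum_i\varpi(2^{-i})=\infty$. Let $\rho\le t$ be so small that $r\le t\varpi(r)$ for $r\le\rho$. Choose $i_1<i_2$ with
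\[
2^{1-i_1}<\rho,\qquad\Sigma=\sum_{i=i_1}^{i_2}\varpi(2^{-i})\ge t^{-1}.
\]
Let $\chi_0:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
c_i=\varpi(2^{-i})/\Sigma,\qquad\chi(r)=\sum_{i=i_1}^{i_2}c_i\,\chi_0(2^ir).
\]
Then $\chi=1$ near $0$, and its support lies in $[0,\rho)$. Let $\kappa(r)=c_i$ on $[2^{-i},2^{1-i})$ for $i_1\le i\le i_2$, and $\kappa=0$ elsewhere. We have
\begin{equation}\label{kappa}
|r^l\chi^{(l)}|\le C_l\,\kappa\quad(l\ge1),\qquad\kappa\le\min\{1,t\varpi(r)\},\qquad\int_0^\infty\kappa\,\frac{dr}r=\log2.
\end{equation}

\emph{Step 3: the potential.} Let $r=(y_1^2+|z_2|^2+\dots+|z_n|^2)^{1/2}$ be the distance to the $x_1$-axis. Let $\zeta(x_1)$ be a smooth function with values in $[0,1]$, supported in the interior of $J$ and equal to $1$ on $J'$. Set
\[
\sigma=\zeta(x_1)\chi(r),\qquad\psi=2A(\sigma)\,y_1^2+B(z,\sigma)\,|z_2|^2.
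\]
This function is smooth and has the required support. In the rest of the proof, constants may depend on $\delta$, $\zeta$, $\varpi$ and the chart, but not on $t$ or $\rho$.

By \eqref{kappa}, derivatives of order $l\ge1$ of $A(\sigma(z))$ and $B(z,\sigma(z))$ are bounded by $C_l(\kappa+r)r^{-l}$. Both $y_1^2$ and $|z_2|^2$ are quadratic forms in the $m$ variables normal to the axis. The matrix of $\omega'$ is therefore $M(z,\sigma(z))+Q(z)$, where
\[
|D^lQ|\le C_l(\kappa+r)r^{-l}\qquad(l\ge0,\ r<\rho),
\]
and $Q=0$ outside the support of $\sigma$. For small $t$ we have $|Q|\le\delta^3/2$. Since $M_0\ge\delta^2I$, it follows that
\[
(1-\delta)M_0\le M+Q\le(1+\delta)M_0 .
\]
This proves positivity, (1) and (2).

\emph{Step 4: the volume form.} Since $\det M=\det g$, the function $f=\det(M+Q)/\det g-1$ is a smooth function of $(z,\sigma,Q)$ which vanishes when $Q=0$. Thus
\begin{equation}\label{fbound}
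|D^lf|\le C_l(\kappa+r)r^{-l}\qquad(l\ge0,\ r<\rho).
\end{equation}
Let $0\le l\le k$ and $p=m/k>1$. Polar coordinates in the normal variables and \eqref{kappa} give
\[
\int|D^lf|^p\le C\int_0^\rho(\kappa+r)^p\,r^{m-lp}\,\frac{dr}r\le C(t^{p-1}+t^p).
\]

Extend $f$ by zero to $\mathbb C^n$. By \eqref{fbound}, $|f|\le Ct\varpi(r)$ and $|Df|\le Ct\varpi(r)/r$. Consider two points at distance $h$. If both satisfy $r\le2h$, the first bound shows that their values differ by at most $Ct\varpi(h)$. Otherwise $r\ge h$ on the segment joining them. The second bound then gives the same conclusion, because $\varpi(r)/r$ is non-increasing. Hence $\|f\|_{C^\varpi}\le Ct$, and (3) holds for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
Fix $\eps\in(0,\frac1{10})$. We construct $\omega'\in[\omega]$ with $\|f\|_*\le\eps$ and $|d_{\omega'}-d_N|\le C\eps$, where $C$ depends only on $(X,\omega)$.

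\emph{Choice of the segments.} Choose a finite $\eps$-dense set $\{p_i\}$ in $(X,d_\omega)$. Join each pair $p_i,p_j$ by a path of $N$-length less than $d_N(p_i,p_j)+\eps$ which consists of finitely many straight segments in holomorphic charts. This is possible because $N$ is continuous and piecewise linear interpolations of a Lipschitz path converge in $W^{1,1}$. Let $L\ge1$ bound the $\omega$-lengths of these paths, and put $\delta=\eps/L$.

Subdivide the segments finely. After a complex affine change of coordinates, each piece lies on the $x_1$-axis of a chart in which $|g-I|<\delta'$ and the oscillation of $N(e_1)$ is less than $\delta$. Since $2n>2$, arbitrarily small translations of the pieces make them pairwise disjoint. Call the translated pieces $J_\nu$, and translate their coordinates accordingly.

Take the translations small, and take subsegments $J'_\nu$ which nearly fill the $J_\nu$. Then each pair $p_i,p_j$ is joined by a path made of two parts:
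\begin{itemize}
\item some of the $J'_\nu$, with total $N$-length at most $d_N(p_i,p_j)+\eps$ and total $\omega$-length at most $2L$;
\item connecting arcs of total $\omega$-length at most $\eps\delta$.
\end{itemize}
Put $a_\nu=\min\{1,\ \delta+\max_{J_\nu}N(e_1)\}$. Since $N(e_1)\le|e_1|_\omega\le1+\delta$, on $J_\nu$ we have
\begin{equation}\label{anu}
N(e_1)\le(1+\delta)a_\nu,\qquad a_\nu\le N(e_1)+2\delta.
\end{equation}

Choose $R_0>0$ so that the closed $R_0$-neighbourhoods $V_\nu$ of the $J_\nu$, each taken in its own chart, are pairwise disjoint. Apply Lemma \ref{short} to every $J_\nu$ with $a=a_\nu$ and a small common radius $\rho\le\min\{\eps,\delta R_0/2\}$, and add the potentials. Their supports are disjoint, so we obtain a K\"ahler form $\omega'\in[\omega]$. We can arrange that $\|f\|_*\le\eps$. By (1), $|\xi|_{\omega'}\le3\delta^{-1}|\xi|_\omega$ on $X$.

\emph{Upper bound.} Using the paths above, (2) and \eqref{anu}, we get
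\[
d_{\omega'}(p_i,p_j)\le d_N(p_i,p_j)+C\eps .
\]
To pass to arbitrary points, choose a finite $\eps\delta$-dense set disjoint from the $J_\nu$. By general position, any two of its points are joined by a path which misses the $J_\nu$ and whose $\omega$-length exceeds their distance by at most $\eps$. These choices do not depend on $\rho$, so for small $\rho$ we have $\omega'=\omega$ along all these paths. It follows that $d_{\omega'}\le d_\omega+C\eps$ on $X\times X$. Since $d_N\le d_\omega$, the triangle inequality gives $d_{\omega'}\le d_N+C\eps$.

\emph{Lower bound.} In the chart of $J_\nu$, let $\pi$ be the nearest point projection onto $J_\nu$, and put $q(z)=|z-\pi(z)|$. Let $\ell$ vanish on $[0,\rho]$, equal the identity on $[R_0,\infty)$, and be affine on $[\rho,R_0]$. Define
\[
\Pi(z)=\pi(z)+\frac{\ell(q(z))}{q(z)}\big(z-\pi(z)\big).
\]
This map is the identity outside $V_\nu$ and equals $\pi$ where $q\le\rho$. It moves points by at most $\rho$, and its Euclidean Lipschitz constant is $R_0/(R_0-\rho)\le1+\delta$. These maps patch to a Lipschitz map $\Pi:X\to X$.

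Let $c$ be a smooth path. We claim that, almost everywhere,
\begin{equation}\label{pull}
N\big((\Pi\circ c)'\big)\le(1+C\delta)\,|c'|_{\omega'}.
\end{equation}
Where $q<\rho$ in the chart of some $J_\nu$, the vector $(\Pi\circ c)'$ is a real multiple of $e_1$, based on $J_\nu$, of length at most $|c'|$. So \eqref{pull} follows from \eqref{anu} and (1). Elsewhere $\omega'=\omega$, and \eqref{pull} follows from $N\le|\cdot|_\omega$ and the Lipschitz bound for $\Pi$. Integrating \eqref{pull} and taking the infimum over $c$, we obtain
\[
d_N\le(1+C\delta)\,d_{\omega'}+C\rho\le d_{\omega'}+C\eps.\qedhere
\]
\end{proof}

Theorem \ref{flex} with $N=0$ proves the necessity in Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{ricci}]
Put $F_j=\log(1+f_j)$, so that $\Ric(\omega_j)=\Ric(\omega)-\ddb F_j$. By the Calder\'on--Zygmund estimate, the $F_j$ are bounded in $W^{2,p}$. The Gagliardo--Nirenberg inequality
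\[
\|\nabla F\|_{L^{2p}}^2\le C\|F\|_{L^\infty}\|F\|_{W^{2,p}}
\]
shows that the $f_j$ are bounded in $W^{2,p}$ as well. If $2p>2n-1$, Theorem \ref{main} applies.

If $2p\le2n-1$, take the sequence of Theorem \ref{flex} with $N=0$. Then $f_j\to0$ uniformly and in $W^{2,p}$. By the same inequality $F_j\to0$ in $W^{2,p}$. Thus $\Ric(\omega_j)\to\Ric(\omega)$ in $L^p$, while $\diam(X,\omega_j)\to0$.
\end{proof}

\appendix
\section{A pointwise estimate for Sobolev functions}\label{app}

In this appendix, we prove the estimate used in Lemma \ref{exc}. The argument is the standard one for Campanato spaces. The exponents are those of \eqref{theta}.

\begin{lem}\label{morrey}
Let $f$ be smooth on $B_1\subset\mathbb C^n$. Suppose that $\int_{B_r}\sum_{l\le k}|D^lf|^p\le\Lambda^pr^\theta$ for all $r\le1$. Then $[f-f(0)]_{B_r}\le C\Lambda r^\alpha$ for all $r\le1$, where $C=C(n,k,p,\theta)$.
\end{lem}

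\begin{proof}
Write $B^i=B_{2^{-i}}$. Since $k-2n/p>-1$, the Sobolev--Poincar\'e inequality gives polynomials $T_i$ of degree less than $k$ with
\[
[f-T_i]_{B^i}\le C2^{-ik}\Big(\frac1{|B^i|}\int_{B^i}|D^kf|^p\Big)^{1/p}\le C\Lambda2^{-is}.
\]
All norms on polynomials of degree less than $k$ are equivalent. Hence $\|T_0\|_{C^1(B^0)}\le C\Lambda$, and on $B^{i+1}$ we have
\[
|T_{i+1}-T_i|+2^{-i}|D(T_{i+1}-T_i)|\le C\Lambda2^{-is}.
\]
So the oscillation of $T_i$ on $B^i$ is at most
\[
C\Lambda2^{-i}\sum_{l=0}^i2^{l(1-s)}\le C\Lambda2^{-i\alpha}.
\]
Continuity of $f$ gives $T_i(0)\to f(0)$, and therefore $|T_i(0)-f(0)|\le C\Lambda2^{-is}$. Together these bounds prove the lemma for $r=2^{-i}$, and hence for all $r\le1$.
\end{proof}

\end{document}
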